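\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}
\def\cT{\mathcal T}\def\cE{\mathcal E}\def\cB{\mathcal B}\def\cK{\mathcal K}
\def\bH{\mathbf H}\def\bG{\mathbf G}\def\bM{\mathbf M}\def\bJ{\mathbf J}
\def\bW{\mathbf W}\def\bA{\mathbf A}\def\bI{\mathbf I}\def\bP{\mathbf P}
\def\bx{\mathbf x}\def\by{\mathbf y}\def\bs{\mathbf s}\def\br{\mathbf r}
\def\bg{\mathbf g}\def\bh{\mathbf h}\def\bw{\mathbf w}\def\be{\mathbf e}
\def\bff{\mathbf f}\def\bq{\mathbf q}\def\bo{\mathbf o}\def\bv{\mathbf v}
\def\bu{\mathbf u}\def\ba{\mathbf a}\def\bc{\mathbf c}\def\bp{\mathbf p}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\clip}{clip}
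\def\SNR{\mathrm{SNR}}\def\SEP{\mathrm{SEP}}\def\MSE{\mathrm{MSE}}

\title{Optimality of $\ell_\infty^2$ Regularization for One-Bit Precoding in Massive MIMO Systems via Gaussian Comparison of Optimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A standard way to drive one-bit digital-to-analog converters in a massive multiple-input multiple-output (MIMO) downlink is to solve a convex program and round its solution. For real Gaussian channels, Wu, Ma, Liu, and Clerckx found the limiting distribution of the received signal when the program is least squares with an $\ell_\infty^2$ regularizer and a strictly positive ridge term. They conjectured that the pure $\ell_\infty^2$ regularizer, which their theorem does not cover, minimizes the symbol error probability (SEP) among symmetric, asymptotically separable convex regularizers. In this paper, we remove the ridge assumption, give a convergence rate, and extend the Gaussian channel description to every convex regularizer and every measurable rounding rule of bounded power. We then prove the conjecture without symmetry or separability. For the mean square error we prove more: the tuned $\ell_\infty^2$ precoder is optimal among all convex objectives of the transmitted and received vectors, followed by any rounding of the primal--dual solution. The proofs rest on a finite-dimensional comparison theorem, which bounds the law of the optimizer by a polynomially weighted law of the solution to Gordon's auxiliary problem.
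\end{abstract}

\section{Introduction}
The cost and power consumption of a massive MIMO base station grow with the number and resolution of its digital-to-analog converters. One-bit converters keep both low, but they turn the choice of the transmit vector into an optimization problem over the hypercube. Convex-relaxation-then-quantization (CRQ) precoders replace this problem by a convex one and round the solution. This raises two questions: how well does a given relaxation perform, and which relaxation is best?

\subsection{Related Works}
The SQUID precoder \cite{SQUID} rounds the solution of least squares with an $\ell_\infty^2$ regularizer. Ma et al.\ \cite{Ma} analyzed the rounding of a related box-constrained ridge problem through a Gaussian min-max theorem adapted to the sign function. The work closest to ours is that of Wu, Ma, Liu, and Clerckx \cite{WMLC} (see also \cite{WMLC2}). For the regularizer $\frac\rho N\|\bx\|^2+\lambda\|\bx\|_\infty^2$ with $\rho>0$, they used approximate message passing to show that each user asymptotically sees a scalar Gaussian channel. Their formula for the SEP is minimized at $\rho=0$, where they checked its validity numerically. They left the optimality of $\ell_\infty^2$ among more general regularizers as a conjecture \cite[Section IV-B]{WMLC}.

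Our auxiliary problem is that of Gordon \cite{Gordon} and of the convex Gaussian min-max theorem (CGMT) \cite{Stojnic,CGMT}. The CGMT compares optimal values, and it gives information on optimizers once a gap in value has been proved. Malik and Hassibi \cite{MH} studied the consequences of assuming that the primary and auxiliary solutions coincide. We compare the laws of these solutions by the Kac--Rice formula. Asgari, Montanari, and Saeed \cite{AMS} applied that formula to empirical risk minimization at the exponential scale. Zhang and Li \cite{ZL} showed that a Gaussian matrix conditioned on the solutions of linear programs is a conditioned Gaussian reweighted by determinants, and the same structure appears in our proof. Limits valid for whole classes of convex regularizers are known in estimation \cite{CM,TYR}. They concern the error of the estimator, whereas precoding requires the image of a rounded solution under the same random matrix.

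\subsection{Our Contributions}
\begin{itemize}
\item \textit{Comparison of Optimizers:} An event that is very unlikely for the auxiliary problem is also very unlikely for the precoder (Theorem \ref{thm:comp}). This holds for every convex objective, rounding rule, and Borel event. No gap in value or strong convexity is needed.
\item \textit{Performance Analysis:} We obtain a scalar Gaussian channel for every convex regularizer (Theorem \ref{thm:all}). We extend the main theorem of \cite{WMLC} to all $\rho\ge0$, which includes SQUID, with error $O(\sqrt{\log N/N}+|K/N-\delta|)$ for $N$ antennas, $K$ users, and limiting load $\delta$ (Theorem \ref{thm:inf}).
\item \textit{Optimal Relaxation:} We prove the conjecture of \cite{WMLC} for all convex regularizers, all rounding rules, all loads, and all noise levels. For the mean square error (MSE), the loss may be arbitrary as well (Theorem \ref{thm:opt}).
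\end{itemize}

\subsection{Organization and Notations}
\textit{Organization:} Section \ref{sec:form} defines the precoders. Sections \ref{sec:perf} and \ref{sec:opt} state the results on performance and on optimal design. Section \ref{sec:proof} proves the comparison theorem, and Section \ref{sec:end} concludes. The other proofs are in the appendices.

\textit{Notations:} We write $\phi$, $\Phi$, and $Q=1-\Phi$ for the density, distribution function, and tail of $Z\sim\mathcal N(0,1)$. For a unit vector $\be$, let $\bP_{\be}=\bI-\be\be^T$. The map $\clip_z$ is the entrywise projection onto $[-z,z]$, and $\sgn(0)=1$. A function $\psi$ is pseudo-Lipschitz if $|\psi(\bx)-\psi(\by)|\le C(1+\|\bx\|+\|\by\|)\|\bx-\by\|$. We set $m_0=\E|Z|=\sqrt{2/\pi}$ and
\begin{equation}\label{eq:PLV}
P(z)=\E[Z\clip_z(Z)]=2\Phi(z)-1,\quad L(z)=\E(|Z|-z)_+,\quad V(z)=\E[\clip_z(Z)^2].
\end{equation}
Then $V(z)=P(z)-zL(z)$ and $M(z):=\E\min\{|Z|,z\}=m_0-L(z)$.

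\section{Problem Formulation}\label{sec:form}
\subsection{System Model}
We use the real-valued model of \cite{WMLC}. A base station with $N$ antennas conveys symbols $\bs\in\R^K$ to $K$ users, who receive $\bH\bx_T+\mathbf n$. Here $\bH\in\R^{K\times N}$ is the channel, $\bx_T$ is the transmit vector, and $\mathbf n\sim\mathcal N(0,\sigma^2\bI)$ is independent noise with $\sigma\ge0$. We measure performance by
\begin{equation}\label{eq:MSE}
\MSE=\min_{t\in\R}\Big\{\frac1K\|\bs-t\bH\bx_T\|^2+\sigma^2t^2\Big\}
\end{equation}
and, for binary phase shift keying (BPSK), by $\SEP=\frac1K\sum_k\PP\big(\sgn((\bH\bx_T)_k+n_k)\ne s_k\big)$.

\subsection{CRQ Precoding}
Let $F:\R^N\times\R^K\to(-\infty,\infty]$ be closed, proper, and convex. We call $(\bx,\br)$ a Karush--Kuhn--Tucker (KKT) pair for a matrix $\bM\in\R^{K\times N}$ if
\begin{equation}\label{eq:KKT}
(\bM^T\br,-\br)\in\partial F(\bx,\bM\bx).
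\end{equation}
In that case $\bx$ minimizes $F(\bx,\bM\bx)$, and $\br$ is a dual solution. The \emph{output} of the pair is $\bo=(\bx,\br,\bM^T\br,\bM\bx)$.

\begin{definition}[CRQ precoding]\label{def:CRQ}
A CRQ precoder consists of a function $F$ as above and a Borel map $q$ from outputs to $\R^N$. Both may depend on $N,K,\bs,\sigma$, but not on $\bH$. We require that $\bH$ almost surely has a KKT pair. Let $(\hat\bx,\hat\br)$ be the pair of least norm and $\hat\bo$ its output. The transmit vector is $\bx_T=q(\hat\bo)$. The precoder is \emph{one-bit} if $q$ takes values in $\{-1,1\}^N$.
\end{definition}

The precoder has \emph{quadratic loss} if $F(\bx,\by)=\frac12\|\bs-\by\|^2+R(\bx)$. Then \eqref{eq:KKT} reads $\br=\bs-\bM\bx$ and $\bM^T\br\in\partial R(\bx)$, so $\hat\bx$ is the minimizer of least norm. The relaxation of \cite{WMLC}, multiplied by $N/2$, corresponds to
\begin{equation}
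R_{\rho,\lambda}(\bx)=\frac\rho2\|\bx\|^2+\frac{\lambda N}2\|\bx\|_\infty^2 .
\end{equation}
SQUID is the case $\rho=0$, $\lambda=\sigma^2K/N$, and $\bx_T=\sgn(\hat\bx)$.

\subsection{Discussions}
Definition \ref{def:CRQ} allows hard constraints, nonseparable and asymmetric regularizers, margin-based losses, and rounding rules that use all coordinates of the primal and dual solutions. Its main restriction is that the channel is accessed only through the convex program. If $F$, $q$, or the choice among several minimizers could depend freely on $\bH$, then exhaustive search over the hypercube would qualify. The least-norm rule has no effect when the KKT pair is unique.

\section{Asymptotic Performance Analysis}\label{sec:perf}
\subsection{Assumptions}
\begin{assumption}\label{ass}
Throughout the paper:
\begin{itemize}
\item[(i)] $N,K\to\infty$ with $K/N\to\delta\in(0,\infty)$.
\item[(ii)] $\bH$ has independent $\mathcal N(0,1/K)$ entries.
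\item[(iii)] $\bs$ is independent of $\bH$. Its entries are independent copies of a variable $S$ that is uniform on a finite set $\mathcal S$ and satisfies $\E S^2=1$.
\end{itemize}
\end{assumption}
The positive constants $C,c$, and those implicit in $O(\cdot)$, may change from line to line. They may depend on $\delta,\sigma,\mathcal S$ and the test function $\psi$. Unless stated otherwise, they do not depend on $F$ or $q$. The accuracy parameter $\epsilon$ always satisfies
$\max\{N^{-1/2},|K/N-\delta|\}\le\epsilon\le c$.
An event is \emph{$\epsilon$-likely} if its probability is at least $1-CN^3e^{-cN\epsilon^2}$.

\subsection{An Overview of the Analytical Framework}
We replace $\bH$ by a matrix of rank at most two that is determined together with the solution. Let $\bg\in\R^N$ and $\bh,\bw\in\R^K$ be standard Gaussian vectors, independent of each other and of $\bs$.

\begin{definition}[Auxiliary solution]\label{def:aux}
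An auxiliary solution for $(\bg,\bh)$ consists of unit vectors $\be\in\R^N$, $\bff\in\R^K$ and vectors $\bx=\|\bx\|\be$, $\br=\|\br\|\bff$ such that
\begin{equation}
\omega:=-\bh^T\bff\ge0,\qquad \omega':=\bg^T\be\ge0,
\end{equation}
and $(\bx,\br)$ is a KKT pair for $\bG=(\bff\bg^T+\bh\be^T)/\sqrt K$. It is \emph{proper} if $\bx\ne0$ and $\br\ne0$. We denote its output by $\tilde\bo$, put $\bq=q(\tilde\bo)$, and define
\begin{equation}\label{eq:ytilde}
\tilde\by=\frac{(\bg^T\bq)\bff+(\be^T\bq)\bh+\|\bP_{\be}\bq\|\,\bP_{\bff}\bw}{\sqrt K}.
\end{equation}
\end{definition}
Since $\sqrt K\,\br^T\bG\bx=\|\br\|\bg^T\bx+\|\bx\|\bh^T\br$, these are stationarity conditions for Gordon's auxiliary problem. The vector $\tilde\by$ plays the role of $\bH\bx_T$.

\begin{theorem}[Comparison of Optimizers]\label{thm:comp}
Fix $N,K,\bs$ and a CRQ precoder. Let $\cE$ be a Borel set of pairs $(\bo,\by)$. Let $\cB$ be a Borel set containing every $(\bg,\bh,\bw)$ for which some auxiliary solution has $(\tilde\bo,\tilde\by)\in\cE$. Then, with $\Lambda=\sqrt{2\pi}\,(\|\bg\|+\|\bh\|)(1+\|\bw\|^2)$,
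\begin{equation}\label{eq:comp}
\PP\big((\hat\bo,\bH\bx_T)\in\cE\big)\le\E[\Lambda\mathbf 1_{\cB}]\le5(N+K)^{3/2}\,\PP(\cB)^{1/2}.
\end{equation}
\end{theorem}
\begin{proof}See Section \ref{sec:proof}.\end{proof}

Averaging \eqref{eq:comp} over $\bs$ with Jensen's inequality gives the form that we use. If a Borel property of $(\bs,\tilde\bo,\tilde\by)$ holds for all auxiliary solutions on an $\epsilon$-likely event, then the same property of $(\bs,\hat\bo,\bH\bx_T)$ is $\epsilon$-likely. We never have to prove that an auxiliary solution exists.

\subsection{Main Results}
\subsubsection{Arbitrary Convex Regularizers}
Define the empirical gain and distortion by
\[
\alpha_N=\frac{\bs^T\bH\bx_T}K,\qquad \beta_N=\frac{\|\bH\bx_T-\alpha_N\bs\|^2}K .
\]
For an arbitrary sequence of regularizers they need not converge, but they always describe the channel seen by the users.

\begin{theorem}[Scalar Channel for Every Regularizer]\label{thm:all}
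Consider a CRQ precoder with quadratic loss and $\|q(\cdot)\|^2\le DN$, and let $\psi:\R^2\to\R$ be pseudo-Lipschitz. With constants that may also depend on $D$, the following statements hold on an $\epsilon$-likely event.
\begin{itemize}
\item[(i)] $\big|\frac1K\sum_k\psi((\bH\bx_T)_k,s_k)-\E_{S,Z}\,\psi(\alpha_NS+\beta_N^{1/2}Z,S)\big|\le C\epsilon$, where $Z$ is independent of $S$.
\item[(ii)] If $\hat\br\ne0$, then $\alpha_N=\hat\alpha+O(\epsilon)$ and $\beta_N^{1/2}=\|\bx_T-\hat\alpha\hat\bx\|/\sqrt K+O(\epsilon)$, where
\[
\hat\tau=\sqrt{1+\frac{\|\hat\bx\|^2}K},\qquad
\hat\alpha=\frac1{K\hat\tau}\Big(\frac{\hat\bx}{\hat\tau}+\frac{\sqrt K\,\bH^T\hat\br}{\|\hat\br\|}\Big)^T\bx_T .
\]
\end{itemize}
\end{theorem}
\begin{proof}See Appendix \ref{app:perf}.\end{proof}

\subsubsection{The Regularizer $R_{\rho,\lambda}$ with $\rho\ge0$}
Here the limit is determined by one monotone scalar equation.

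\begin{lemma}\label{lem:z}
Let $\rho\ge0$, $\lambda>0$, and $B(z)=\lambda z/L(z)$. The equation
\begin{equation}\label{eq:Psi}
\Psi(z):=\frac1{B(z)+P(z)/\delta}+\frac\rho{B(z)}=1
\end{equation}
has a unique solution $z_*>0$, and $\Psi'(z_*)<0$. Moreover, $\gamma_*:=B(z_*)+P(z_*)/\delta-1$ satisfies $\gamma_*\ge0$ and $(1+\gamma_*)^2>V(z_*)/\delta$.
\end{lemma}
\begin{proof}See Appendix \ref{app:scalar}.\end{proof}
Set
\begin{equation}\label{eq:param}
\nu_*=\sqrt{(1+\gamma_*)^2-V(z_*)/\delta},\quad \tau_*=\frac{1+\gamma_*}{\nu_*},\quad a_*=\frac{z_*}{\nu_*},\quad \hat X=\frac{\clip_{z_*}(Z)}{\nu_*}.
\end{equation}

\begin{theorem}[Limiting Empirical Distribution for All $\rho\ge0$]\label{thm:inf}
Take quadratic loss and $R=R_{\rho,\lambda}$ with $\rho\ge0$ and $\lambda>0$. The minimizer $\hat\bx$ is almost surely unique. Let $\bx_T=q(\hat\bx)$, where $q:\R\to\R$ acts entrywise. Assume that $q$ is differentiable outside a finite set not containing $\pm a_*$, and that $q'$ is bounded on the remaining points of $[-a_*,a_*]$. Put
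\begin{equation}\label{eq:ab}
\bar\alpha=\frac{\E[Zq(\hat X)]}{\delta\tau_*},\qquad \bar\beta=\frac1\delta\,\E\big[(q(\hat X)-\bar\alpha\hat X)^2\big].
\end{equation}
For every pseudo-Lipschitz $\psi$, it is $\epsilon$-likely that $\|\hat\bx\|_\infty=a_*+O(\epsilon)$ and
\begin{equation}\label{eq:main}
\Big|\frac1K\sum_{k=1}^K\psi((\bH\bx_T)_k,s_k)-\E\,\psi(\bar\alpha S+\bar\beta^{1/2}Z,S)\Big|\le C\epsilon .
\end{equation}
The constants may depend on $\rho,\lambda,q$. If $\bar\beta=0$, replace $C\epsilon$ by $C\sqrt\epsilon$. In either case, the left side of \eqref{eq:main} tends to zero almost surely.
\end{theorem}
\begin{proof}See Appendix \ref{app:perf}.\end{proof}

\subsection{Comparison with \cite{WMLC}}
For $\rho>0$, the pair $(\tau_*,\gamma_*)$ solves the equations of \cite[Lemma 1]{WMLC} at $a=a_*$, and $a_*$ is the limit of $\|\hat\bx\|_\infty$. The almost sure limit in Theorem \ref{thm:inf} is then \cite[Theorem 2]{WMLC}, and the formulas \eqref{eq:ab} are due to that paper. Theorem \ref{thm:inf} adds the case $\rho=0$ and an exponential deviation bound. The rate stated in the introduction follows by taking $\epsilon=C\sqrt{\log N/N}+|K/N-\delta|$. Theorem \ref{thm:all} shows that an empirical form of \eqref{eq:ab} holds uniformly over all regularizers and rounding rules.

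\section{Optimal Design based on Asymptotic Analysis}\label{sec:opt}
\subsection{The Optimal Parameter}
Let $c_0=\delta(1+\sigma^2\delta)$ and
\begin{equation}\label{eq:zeta}
d(z)=\E\big[(1-|Z|/z)_+^2\big],\qquad \zeta(z)=\Big(m_0+\frac{c_0}{m_0}\Big)z-z^2(1-d(z))-\delta .
\end{equation}
Up to the factor $m_0$, $\zeta$ is the function used in \cite[Theorem 4]{WMLC} to tune $R_{\rho,\lambda}$.

\begin{lemma}\label{lem:zhat}
The function $\zeta$ has exactly one zero $\hat z$ in $(0,m_0)$. It satisfies $P(\hat z)<m_0\hat z<\delta$.
\end{lemma}
\begin{proof}See Appendix \ref{app:scalar}.\end{proof}
We may therefore define
\begin{equation}
\Gamma=\frac{m_0\hat z}\delta\in(0,1),\qquad \SNR_*=\frac\Gamma{1-\Gamma},\qquad \hat\lambda=\Big(1-\frac{P(\hat z)}\delta\Big)\frac{L(\hat z)}{\hat z}>0 .
\end{equation}

\subsection{Optimality of the $\ell_\infty^2$ Regularizer}
\begin{theorem}[Optimal CRQ Precoder]\label{thm:opt}
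Let $\delta>0$ and $\sigma\ge0$.
\begin{itemize}
\item[(i)] For every one-bit CRQ precoder, it is $\epsilon$-likely that
\[
\MSE\ge\frac1{1+\SNR_*}-C\sqrt\epsilon .
\]
\item[(ii)] For $\mathcal S=\{-1,1\}$, with the infimum taken over all one-bit CRQ precoders with quadratic loss,
\[
\lim_{N\to\infty}\ \inf_{R,\,q}\ \SEP=Q\big(\sqrt{\SNR_*}\big).
\]
\item[(iii)] The precoder with quadratic loss, $R=R_{0,\hat\lambda}$, and $\bx_T=\sgn(\hat\bx)$ attains both bounds. Its MSE tends to $1/(1+\SNR_*)$ almost surely, and for BPSK its SEP tends to $Q(\sqrt{\SNR_*})$.
\end{itemize}
\end{theorem}
\begin{proof}See Appendix \ref{app:opt}.\end{proof}

Parts (ii) and (iii) contain the conjecture of \cite{WMLC}. The idea of the proof is that convexity forces the normalized auxiliary solution $\omega\be$ to be close to a firmly nonexpansive function of $\bg$. The $i$th coordinate of such a function is nondecreasing and $1$-Lipschitz in $g_i$, whether or not $F$ is separable. The problem then reduces to the following scalar inequality.

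\begin{lemma}\label{lem:ineq}
Let $z>0$ and $\theta\ge0$. If $\varphi:\R\to\R$ is nondecreasing and $(1/z)$-Lipschitz, then
\[
\E\big[2|\varphi(Z)+\theta Z|-\varphi(Z)^2\big]\le1+\frac{\theta^2m_0^2}{d(z)} .
\]
\end{lemma}
\begin{proof}See Appendix \ref{app:scalar}.\end{proof}
Equality holds for $\varphi=\clip_z/z$ and $\theta=d(z)/m_0$. Clipping is exactly the map produced by the $\ell_\infty^2$ regularizer.

\begin{remark}
For $\sigma=0$, the equation $\zeta(z)=0$ reads $z^2d(z)=(\delta-m_0z)(1-z/m_0)$. Since $d(z)\sim m_0z/3$ as $z\to0$, we get $\SNR_*\sim6/(\pi\delta^2)$ as $\delta\to0$. By Theorem \ref{thm:opt}, no choice of regularizer or rounding rule lowers the corresponding error floor.
\end{remark}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:proof}
We regularize the KKT system, prove the comparison for the regularized system, and pass to the limit. The vector $\bs$ is fixed throughout this section.

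We use the following standard facts on monotone operators in Euclidean space \cite{BC}.
\begin{itemize}
\item The subdifferential of a closed proper convex function is maximal monotone. Every monotone set is contained in the graph of a maximal monotone operator.
\item A maximal monotone operator has a closed graph and a closed convex zero set. It remains maximal monotone when a skew-symmetric matrix is added. A continuous strongly monotone map has exactly one zero.
\item If $\cT$ is maximal monotone, then $U=(\bI+\cT)^{-1}$ is defined everywhere and is firmly nonexpansive: $\|U(\bx)-U(\by)\|^2\le(\bx-\by)^T(U(\bx)-U(\by))$.
\item For $t>0$, its Yosida approximation $\cT^{[t]}$ is a monotone Lipschitz map with $\cT^{[t]}(\bv)\in\cT(\bv-t\cT^{[t]}(\bv))$.
\end{itemize}

\subsection{Regularized Problem}
Write $\bv=(\bx,\br)$ and
\[
\bJ_{\bM}=\begin{pmatrix}0&-\bM^T\\ \bM&0\end{pmatrix},\qquad
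\cT(\bx,\br)=\{(\bp,-\by):(\bp,-\br)\in\partial F(\bx,\by)\}.
\]
The graph of $\cT$ is the image of the graph of $\partial F$ under a linear bijection that preserves the pairing between argument and value. Hence $\cT$ is maximal monotone. Condition \eqref{eq:KKT} becomes $-\bJ_{\bM}\bv\in\cT(\bv)$, so the least-norm pair $\hat\bv$ is well defined. In this form, KKT pairs and auxiliary solutions make sense for any operator.

For $n\ge1$, choose $\|\bc_n\|\le n^{-2}$ so that $\cT_n:=\cT^{[1/n^2]}+\bc_n$ does not vanish at $0$. Let $\kappa=\kappa_1/n$, where $\kappa_1$ is uniform on $[1,2]$ and independent of everything else. The \emph{regularized problem} is the one with operator $\cT_n+\kappa\bI$. It has a unique KKT pair $\bv_n=(\bx_n,\br_n)$ for $\bH$, with output $\bo_n$. The randomness of $\kappa$ will make the Kac--Rice formula nondegenerate.

\begin{lemma}\label{lem:approx}
Almost surely, $\bo_n\to\hat\bo$, and $\bx_n\ne0$ and $\br_n\ne0$ for all $n$.
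\end{lemma}
\begin{proof}
Put $\ba_n=-\bJ_{\bH}\bv_n-\kappa\bv_n-\bc_n$ and $\ba=-\bJ_{\bH}\hat\bv$. Then $\ba_n\in\cT(\bv_n-\ba_n/n^2)$ and $\ba\in\cT(\hat\bv)$. Monotonicity and skew-symmetry give
\[
0\le-(\kappa\bv_n+\bc_n)^T(\bv_n-\hat\bv)-n^{-2}(\ba_n-\ba)^T\ba_n .
\]
Hence $\bv_n^T(\bv_n-\hat\bv)\le(\|\bv_n-\hat\bv\|+\|\ba\|^2/4)/n$. The sequence is thus bounded, and its cluster points have norm at most $\|\hat\bv\|$. They are KKT pairs because the graph of $\cT$ is closed, so they equal $\hat\bv$.

We have $\bv_n\ne0$ since $\cT_n(0)\ne0$. If $\bx_n=0$, the last $K$ KKT equations form a strongly monotone system in $\br$ that does not involve $\bH$. They force $\br_n$ to equal a vector $\br_0$ determined by $\kappa$, which must be nonzero. The first $N$ equations then prescribe $\bH^T\br_0$, an event of probability zero. The case $\br_n=0$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:mono}
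Fix $n,\kappa,\bh$. Take proper auxiliary solutions of the regularized problem for $(\bg_1,\bh)$ and $(\bg_2,\bh)$, indexed by $1$ and $2$. If $0\le\omega_0\le\min\{\omega_1,\omega_2\}$, then
\begin{equation}\label{eq:mono}
\big[(\bg_1-\omega_0\be_1)-(\bg_2-\omega_0\be_2)\big]^T\Big(\frac{\bx_1}{\|\br_1\|}-\frac{\bx_2}{\|\br_2\|}\Big)\ge\frac{\kappa\sqrt K\,\|\bv_1-\bv_2\|^2}{\|\br_1\|\|\br_2\|}.
\end{equation}
In particular, each $(\bg,\bh)$ has at most one proper auxiliary solution.
\end{lemma}
\begin{proof}
By strong monotonicity,
\[
\kappa\|\bv_1-\bv_2\|^2\le-(\bJ_{\bG_1}\bv_1-\bJ_{\bG_2}\bv_2)^T(\bv_1-\bv_2)=\br_1^T(\bG_2-\bG_1)\bx_2+\br_2^T(\bG_1-\bG_2)\bx_1 .
\]
Definition \ref{def:aux} gives
\begin{align*}
\sqrt K\,\bff_1^T(\bG_2-\bG_1)\be_2&=(\bg_2-\bg_1)^T\be_2-\omega_1(1-\be_1^T\be_2)-\omega_2'(1-\bff_1^T\bff_2)\\
&\le\big[(\bg_2-\omega_0\be_2)-(\bg_1-\omega_0\be_1)\big]^T\be_2 .
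\end{align*}
This bound and its counterpart with the indices exchanged yield \eqref{eq:mono}. For uniqueness, take $\bg_1=\bg_2$ and $\omega_0=0$.
\end{proof}
The map from $(\bg,\bh,\kappa)$ to the proper auxiliary solution has a $\sigma$-compact graph. It is therefore a Borel map on a Borel domain.

\subsection{Analysis of the Regularized Problem}
We need the following form of the Kac--Rice formula; see \cite{AW} for background. Let $\Theta$ be a random vector with a density, and let $\mathcal U\subset\R^j$ be open. Let $X(\bv)=\ba(\bv)+\mathbf B(\bv)\Theta\in\R^j$, where $\ba$ is locally Lipschitz and $\mathbf B$ is smooth of rank $j$ on $\mathcal U$. Then, for Borel $\varphi\ge0$,
\begin{equation}\label{eq:KR}
\E\sum_{\bv:\,X(\bv)=0}\varphi(\bv,\Theta)=\int_{\mathcal U}p_{X(\bv)}(0)\,\E\big[\varphi(\bv,\Theta)\,|\det\partial_{\bv}X|\ \big|\ X(\bv)=0\big]\,d\bv .
\end{equation}
The density $p_{X(\bv)}(0)$ and the conditional law are computed from the density of $\Theta$ on the affine space $\{X(\bv)=0\}$. To verify \eqref{eq:KR}, choose locally a smooth orthonormal basis $\mathbf N(\bv)$ of $\ker\mathbf B(\bv)$, and parametrize this space by $\Theta=-\mathbf B^{+}\ba+\mathbf N\eta$, where $\mathbf B^+$ is the pseudoinverse. Differentiating $X=0$ shows that the locally Lipschitz map $(\bv,\eta)\mapsto\Theta$ has Jacobian $|\det\partial_{\bv}X|/\sqrt{\det\mathbf B\mathbf B^T}$ almost everywhere. The area formula \cite{EG} gives \eqref{eq:KR}.

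\begin{proposition}\label{prop:reg}
For the regularized problem, every Borel map $q$, and every Borel set $\cE$,
\[
\PP\big((\bo_n,\bH q(\bo_n))\in\cE\big)\le\E\big[\Lambda\,\mathbf 1\{\text{a proper auxiliary solution exists and has }(\tilde\bo,\tilde\by)\in\cE\}\big].
\]
\end{proposition}
\begin{proof}
We apply \eqref{eq:KR} on $\mathcal U=\{\bx\ne0,\br\ne0\}$ to the two fields
\[
X(\bv)=\cT_n(\bv)+\kappa\bv+\bJ_{\bH}\bv,\qquad \tilde X(\bv)=\cT_n(\bv)+\kappa\bv+\bJ_{\bG}\bv ,
\]
with $\Theta=(\bH,\kappa)$ and $\Theta=(\bg,\bh,\kappa)$, respectively. In the second field, $\bG$ is built from $\be=\bx/\|\bx\|$ and $\bff=\br/\|\br\|$. We compare the two integrands at a fixed $\bv$ where $\cT_n$ is differentiable.

\emph{Step 1: Conditioning.} Decompose
\[
\sqrt K\,\bH=\mu\bff\be^T+\bff\bg_\perp^T+\bh_\perp\be^T+\bW,\qquad \bW=\sqrt K\,\bP_{\bff}\bH\bP_{\be}.
\]
Here $\mu\in\R$, $\bg_\perp\in\be^\perp$, $\bh_\perp\in\bff^\perp$, and $\bW$ are independent and standard Gaussian in their respective spaces. In the auxiliary model, write $\bg=\bg_\perp+\omega'\be$ and $\bh=\bh_\perp-\omega\bff$. Then
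\[
\sqrt K\,\bG=\mu\bff\be^T+\bff\bg_\perp^T+\bh_\perp\be^T,\qquad \mu=\omega'-\omega .
\]
Since $\bW\bx=0$ and $\bW^T\br=0$, both fields equal
\[
\cT_n(\bv)+\kappa\bv+\frac1{\sqrt K}\big(-\|\br\|(\mu\be+\bg_\perp),\ \|\bx\|(\mu\bff+\bh_\perp)\big).
\]
The last term ranges bijectively over $\bv^\perp$. So this is an invertible affine function of $(\kappa,\mu,\bg_\perp,\bh_\perp)$, and the rank condition for \eqref{eq:KR} holds. Setting it to zero fixes these four variables at the same values in both models. It therefore fixes $\bG$, the common output $\bo$, and $\bq=q(\bo)$.

Write $p(\bv)=p_{X(\bv)}(0)$. In the first model, the remaining variable $\bW$ keeps its Gaussian law. In the second, the remaining variable is $\omega$, with $\omega'=\omega+\mu$. Its conditional law multiplied by $p_{\tilde X(\bv)}(0)$ is
\begin{equation}\label{eq:dens}
p(\bv)\frac{\phi(\omega)\phi(\omega')}{\phi(\mu)}\,d\omega=\frac{p(\bv)}{\sqrt{2\pi}}\,e^{-\omega\omega'}\,d\omega .
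\end{equation}

\emph{Step 2: The determinants.} Put $\bA=\cT_n'(\bv)+\kappa\bI+\bJ_{\bG}$. Differentiation gives
\[
\partial_{\bv}X=\bA+\bJ_{\bW/\sqrt K},\qquad \partial_{\bv}\tilde X=\bA+\operatorname{diag}(t\bP_{\be},t'\bP_{\bff}),
\]
where $t=\omega\|\br\|/(\sqrt K\|\bx\|)$ and $t'=\omega'\|\bx\|/(\sqrt K\|\br\|)$. We may assume $p(\bv)>0$, so that $\kappa>0$. Then $\bA$ and $\partial_{\bv}X$ have positive definite symmetric parts, and all their principal minors are positive.

Use orthonormal bases of $\R^N$ and $\R^K$ that begin with $\be$ and $\bff$. Let $a_{kl}\ge0$ be the sum of the principal minors of $\bA$ obtained by deleting $k$ indices of $\be^\perp$ and $l$ indices of $\bff^\perp$. Then
\begin{equation}\label{eq:match}
\E_{\bW}\det\partial_{\bv}X=\sum_kk!\,K^{-k}a_{kk}.
\end{equation}
This is the matching expansion of Godsil and Gutman \cite{GG}. Indeed, in the permutation expansion of the determinant, a monomial has nonzero mean only if each entry of $\bW$ in it occurs twice, that is, through a transposition. The sign of that transposition cancels the minus sign in $\bJ_{\bW}$. Finally, two sets of $k$ indices can be matched in $k!$ ways.

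For $\omega,\omega'\ge0$, we have
\[
\det\partial_{\bv}\tilde X=\sum_{k,l}t^k(t')^la_{kl}\ge\sum_k(\omega\omega')^kK^{-k}a_{kk}.
\]
On this range, $\varrho=\omega(\omega+\mu)$ increases from $0$ to $\infty$, and $d\varrho=(\omega+\omega')\,d\omega$. Since $\int_0^\infty\varrho^ke^{-\varrho}d\varrho=k!$, we obtain from \eqref{eq:match}
\begin{equation}\label{eq:det}
\E_{\bW}\det\partial_{\bv}X\le\int_{\omega,\omega'\ge0}(\omega+\omega')\,e^{-\omega\omega'}\det\partial_{\bv}\tilde X\,d\omega .
\end{equation}

\emph{Step 3: The rounded vector.} Define $\Pi=\E_{\bw}[(1+\|\bw\|^2)\mathbf 1_{\cE}(\bo,\tilde\by)]$. Since $\tilde\by=\bG\bq+\|\bP_{\be}\bq\|\bP_{\bff}\bw/\sqrt K$, the number $\Pi$ depends only on $\bv$ and $\bG$. We claim that
\begin{equation}\label{eq:round}
\E_{\bW}\big[\mathbf 1_{\cE}(\bo,\bH\bq)\det\partial_{\bv}X\big]\le\Pi\;\E_{\bW}\det\partial_{\bv}X .
\end{equation}
This is clear if $\bP_{\be}\bq=0$. Otherwise $\bw_\perp=\bW\bq/\|\bP_{\be}\bq\|$ is standard Gaussian in $\bff^\perp$, and $\bH\bq=\bG\bq+\|\bP_{\be}\bq\|\bw_\perp/\sqrt K$. In a basis containing the direction of $\bP_{\be}\bq$, the vector $\bw_\perp$ occupies one row and one column of $\partial_{\bv}X$. Thus $\E[\det\partial_{\bv}X\mid\bw_\perp]$ is a nonnegative polynomial of degree at most two. Such a polynomial is a positive semidefinite quadratic form in $(1,\bw_\perp)$, and its mean is the trace of that form. It is therefore at most $1+\|\bw_\perp\|^2$ times its mean, which proves \eqref{eq:round}.

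\emph{Step 4: Integration.} Multiply \eqref{eq:round} by $p(\bv)$ and integrate over $\mathcal U$. By \eqref{eq:KR} and Lemma \ref{lem:approx}, the left side becomes $\PP((\bo_n,\bH q(\bo_n))\in\cE)$. By \eqref{eq:det}, \eqref{eq:dens}, and \eqref{eq:KR}, the right side is at most
\[
\E\sum_{\bv:\,\tilde X(\bv)=0}\sqrt{2\pi}\,(\omega+\omega')\,\mathbf 1\{\omega,\omega'\ge0\}\,\Pi .
\]
By Lemma \ref{lem:mono}, the sum has at most one nonzero term. Since $\omega+\omega'\le\|\bg\|+\|\bh\|$, the proposition follows.
\end{proof}

\subsection{Removing the Regularization}\label{sec:limit}
Suppose that the restriction of $q$ to a nonempty compact set $\cK$ is continuous. Let $q_{\cK}$ be the composition of $q$ with a Borel nearest-point map onto $\cK$. Its range is contained in that of $q$, and
\begin{equation}\label{eq:lusin}
\bo'_n\to\bo\in\cK\quad\Longrightarrow\quad q_{\cK}(\bo'_n)\to q(\bo).
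\end{equation}

By inner regularity and Lusin's theorem, it suffices to prove the first inequality in \eqref{eq:comp} when $\cE$ is compact and $q$ is continuous on the projection $\cK$ of $\cE$ to the outputs. By Lemma \ref{lem:approx} and \eqref{eq:lusin}, there are numbers $\eta_n\to0$ such that the $\eta_n$-neighborhoods $\cE_n$ of $\cE$ satisfy
\[
\PP\big((\hat\bo,\bH\bx_T)\in\cE\big)\le\liminf_n\PP\big((\bo_n,\bH q_{\cK}(\bo_n))\in\cE_n\big).
\]
Let $\cB_n$ be the event on the right side of Proposition \ref{prop:reg} for $q_{\cK}$ and $\cE_n$. By that proposition and the reverse Fatou lemma, the last expression is at most $\E[\Lambda\mathbf 1_{\limsup\cB_n}]$.

On $\limsup\cB_n$, pass to a subsequence along which the regularized auxiliary pairs $(\tilde\bo,\tilde\by)$ converge to a point of $\cE$ and the unit vectors $\be,\bff$ converge. The sign conditions pass to the limit. So does the KKT inclusion, as in Lemma \ref{lem:approx}. The limit is thus an auxiliary solution of the original problem, and by \eqref{eq:lusin} its pair $(\tilde\bo,\tilde\by)$ is that point of $\cE$. Hence $(\bg,\bh,\bw)\in\cB$, and the first inequality in \eqref{eq:comp} follows.

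The second follows from the Cauchy--Schwarz inequality and $\E\Lambda^2\le4\pi(N+K)(K^2+4K+1)\le6\pi(N+K)^3$. \hfill$\square$

\section{Conclusions and Future Directions}\label{sec:end}
For real Gaussian channels, least squares with the tuned $\ell_\infty^2$ regularizer and sign rounding has the smallest asymptotic MSE among all one-bit CRQ precoders. It also has the smallest asymptotic SEP among those with quadratic loss. We have not addressed the following questions.
\begin{itemize}
\item[(1)] \textbf{SEP for other losses:} Theorem \ref{thm:comp} covers every convex loss, but the distortion need not then be Gaussian. The MSE bound therefore does not determine the best SEP.
\item[(2)] \textbf{Other channels:} The comparison uses independent real Gaussian entries. Complex, correlated, and non-Gaussian channels require further arguments.
\item[(3)] \textbf{Other precoding schemes:} Semidefinite liftings and methods that solve several programs in sequence lie outside Definition \ref{def:CRQ}.
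\end{itemize}

\appendices
\section{Proof of Lemmas \ref{lem:z}, \ref{lem:zhat}, and \ref{lem:ineq}}\label{app:scalar}
\subsection{Proof of Lemma \ref{lem:z}}
Both $B$ and $P$ have positive derivatives and vanish at $0$, and $B(z)\to\infty$ as $z\to\infty$. Hence $\Psi'<0$, and $\Psi$ decreases from $\infty$ to $0$. Equation \eqref{eq:Psi} gives $\gamma_*\ge0$. Finally, $(1+\gamma_*)^2\ge1+\gamma_*>P(z_*)/\delta\ge V(z_*)/\delta$.

\subsection{Proof of Lemma \ref{lem:zhat}}
Since $z^2d(z)=\E[(z-|Z|)_+^2]$, we have $\zeta''=2P-2<0$ and $\zeta(0+)=-\delta$. Also,
\begin{equation}\label{eq:dMV}
z^2(1-d(z))=2zM(z)-V(z),
\end{equation}
which gives $\zeta(z)=P(z)-zM(z)+c_0z/m_0-\delta$. The function $P-m_0M$ vanishes at $0$ and has derivative $m_0(e^{-z^2/2}-2Q(z))>0$ for $z>0$. As $c_0\ge\delta$, it follows that $\zeta(m_0)>0$. By concavity, there is exactly one zero $\hat z$ in $(0,m_0)$, and $\zeta\le0$ on $(0,\hat z]$.

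At $z=\delta/m_0$, we have $\zeta(z)=z^2d(z)+\delta(c_0-\delta)/m_0^2>0$. Hence $\hat z<\delta/m_0$. Finally, $P(z)<m_0z$ for all $z>0$.

\subsection{Proof of Lemma \ref{lem:ineq}}
The case $\theta=0$ is immediate. For $\theta>0$, let $t$ be the unique zero of $y\mapsto\varphi(y)+\theta y$, and put $Y=\sgn(Z-t)$. Since $\E[ZY]=m_0e^{-t^2/2}$, the left side of the claimed inequality equals
\begin{equation}\label{eq:lhs}
1+2\theta m_0e^{-t^2/2}-\E[(\varphi(Z)-Y)^2] .
\end{equation}
For $y>0$, put $A_+=1-\varphi(t+y)$ and $A_-=1+\varphi(t-y)$. The Lipschitz condition gives $A_++A_-\ge2(1-y/z)$. By the Cauchy--Schwarz inequality,
\[
A_+^2e^{-ty}+A_-^2e^{ty}\ge\frac{(A_++A_-)^2}{2\cosh ty}\ge\frac{2(1-y/z)_+^2}{\cosh ty}.
\]
Consequently,
\[
\E[(\varphi(Z)-Y)^2]=e^{-t^2/2}\int_0^\infty(A_+^2e^{-ty}+A_-^2e^{ty})\phi(y)\,dy\ge e^{-t^2/2}\,\E\frac{(1-|Z|/z)_+^2}{\cosh tZ}.
\]
Both $(1-|Z|/z)_+^2$ and $1/\cosh tZ$ are nonincreasing in $|Z|$, so they are nonnegatively correlated. Jensen's inequality gives $\E[1/\cosh tZ]\ge1/\E[\cosh tZ]=e^{-t^2/2}$. Thus $\E[(\varphi(Z)-Y)^2]\ge d(z)e^{-t^2}$. With $k=e^{-t^2/2}$, expression \eqref{eq:lhs} is at most $1+2\theta m_0k-d(z)k^2\le1+\theta^2m_0^2/d(z)$.

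\section{Proof of Theorems \ref{thm:all} and \ref{thm:inf}}\label{app:perf}
By Bernstein's inequality \cite{Ver}, an average of $N$ or $K$ independent variables with bounded subexponential norms is within $\epsilon$ of its mean, except with probability $2e^{-cN\epsilon^2}$. Hence the following events are $\epsilon$-likely.
\begin{itemize}
\item[(G1)] The Gram matrix of $\bs/\sqrt K,\bh/\sqrt K,\bw/\sqrt K$ is within $\epsilon$ of $\bI_3$ in operator norm. Also, $\|\bg\|\le2\sqrt N$ and $\|\bg\|_1\le(m_0+\epsilon)N$.
\item[(G2)] Uniformly for $(t_1,t_2,t_3)$ in a fixed bounded set,
\[
\frac1K\sum_k\psi(t_1s_k+t_2h_k+t_3w_k,s_k)=\E\,\psi\Big(t_1S+\sqrt{t_2^2+t_3^2}\,Z,S\Big)+O(\epsilon).
\]
\end{itemize}
For (G2), use an $\epsilon$-net with $O(\epsilon^{-3})$ points. On (G1), both sides are $C$-Lipschitz in $(t_1,t_2,t_3)$. We work on these events for the rest of this appendix.

\subsection{Proof of Theorem \ref{thm:all}}
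Take any auxiliary solution, and put
\[
\xi=\frac{\|\bx\|}{\sqrt K},\quad b=\frac{\|\br\|}{\sqrt K},\quad T=b+\frac{\bg^T\bx}K\ge0,\quad \tau=\sqrt{1+\xi^2}.
\]
For quadratic loss, the KKT conditions for $\bG$ read
\begin{equation}\label{eq:auxLS}
\bs-\xi\bh=\sqrt K\,T\bff,\qquad \bG^T\br=b(\bg-\omega\be)\in\partial R(\bx).
\end{equation}
By (G1), uniformly in $\xi\ge0$,
\begin{equation}\label{eq:Tomega}
T=\tau(1+O(\epsilon)),\qquad \frac\omega{\sqrt K}=\frac{\xi\|\bh\|^2-\bh^T\bs}{KT}=\frac\xi\tau+O(\epsilon).
\end{equation}
Also $|\bff^T\bw|\le C\epsilon\sqrt K$, because $\bff$ lies in the span of $\bs$ and $\bh$. Define
\begin{equation}\label{eq:abaux}
\alpha=\frac{\bg^T\bq}{KT},\qquad \beta=\frac{\|\bq-\alpha\bx\|^2}K .
\end{equation}
If $\|\bq\|^2\le DN$, then $|\alpha|\le C/\tau$ and $\beta\le C$. Substituting \eqref{eq:auxLS} into \eqref{eq:ytilde} gives
\[
\tilde\by=\alpha\bs+t_2\bh+t_3\bP_{\bff}\bw,\qquad t_2=\frac{\be^T(\bq-\alpha\bx)}{\sqrt K},\quad t_3=\frac{\|\bP_{\be}\bq\|}{\sqrt K},
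\]
and $t_2^2+t_3^2=\beta$. Replacing $\bP_{\bff}\bw$ by $\bw$ changes $\tilde\by$ by $O(\epsilon\sqrt K)$ in norm. So (G2), the pseudo-Lipschitz property, and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:auxchannel}
\frac1K\sum_k\psi(\tilde y_k,s_k)=\E_{S,Z}\,\psi(\alpha S+\beta^{1/2}Z,S)+O(\epsilon).
\end{equation}
By (G1), the quantities $\alpha_N$ and $\beta_N^{1/2}$ computed from $\tilde\by$ equal $\alpha+O(\epsilon)$ and $\beta^{1/2}+O(\epsilon)$. This is statement (i) for the auxiliary solution.

If $\br\ne0$, then \eqref{eq:auxLS} gives
\[
\frac\bx\tau+\frac{\sqrt K\,\bG^T\br}{\|\br\|}=\bg+\Big(\frac{\sqrt K\,\xi}\tau-\omega\Big)\be .
\]
By \eqref{eq:Tomega}, this vector is within $C\epsilon\sqrt K$ of $\bg$. The auxiliary value of $\hat\alpha$ is therefore $\alpha+O(\epsilon/\tau)$. As $\xi\le\tau$, statement (ii) follows for the auxiliary solution. Theorem \ref{thm:comp} transfers both statements to the precoder.

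\subsection{Proof of Theorem \ref{thm:inf}}
At $\bx\ne0$, with $a=\|\bx\|_\infty$, the subgradients of $\frac{\lambda N}2\|\cdot\|_\infty^2$ are the vectors $\bp$ such that
\begin{equation}\label{eq:subgrad}
\|\bp\|_1=\lambda Na,\qquad x_i=a\sgn(p_i)\ \text{ whenever }p_i\ne0 .
\end{equation}
At $\bx=0$, the only subgradient is $0$.

\emph{Step 1: Uniqueness.} A minimizer exists by coercivity. Uniqueness is clear if $\rho>0$ or $\bs=0$. Otherwise, strict convexity of the two squares shows that all minimizers share $\hat\br$ and $a$. We have $\hat\br\ne0$, since $0\in\partial R(\bx)$ forces $\bx=0$. If $a>0$, then \eqref{eq:subgrad} determines all coordinates outside $I=\{i:(\bH^T\hat\br)_i=0\}$. Almost surely, every set of at most $K$ columns of $\bH$ is linearly independent. Hence $|I|<K$, and $\bH\bx=\bs-\hat\br$ determines the coordinates in $I$.

\emph{Step 2: The auxiliary equations.} Let $P_N,L_N,V_N$ be the empirical versions of \eqref{eq:PLV} over the entries of $\bg$. They are monotone in $z$ and have Lipschitz means. By a union bound over an $\epsilon$-grid, it is $\epsilon$-likely that they are within $C\epsilon$ of $P,L,V$ on $[0,z_*+1]$, and that $\#\{i:|g_i|>1\}\ge cN$. Assume this as well.

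Every auxiliary solution is then proper. Indeed, $\br=0$ would give $\bx=0$ and hence $\bs=0$, contrary to (G1). If $\bx=0$, then \eqref{eq:auxLS} and \eqref{eq:Tomega} give $\|\bg\|=\omega=O(\epsilon\sqrt N)$, contrary to $\|\bg\|^2\ge NV_N(1)$.

Put $\nu=\omega/\|\bx\|+\rho/b\ge0$, $a=\|\bx\|_\infty$, and $z=\nu a$. By \eqref{eq:auxLS}, the vector $\bp=b(\bg-\nu\bx)$ satisfies \eqref{eq:subgrad}. Therefore
\begin{equation}\label{eq:clip}
\nu\bx=\clip_z(\bg),\qquad bL_N(z)=\lambda a,\qquad |x_i|=a\ \text{ whenever }|g_i|>z .
\end{equation}

We claim that $\xi\ge c$. Suppose that $\xi\le\xi_0$ for a small constant $\xi_0$. Then $b=T-\bg^T\bx/K\ge1/2$, and
\[
\|\clip_z(\bg)\|=\omega+\rho\|\bx\|/b\le C(\xi_0+\epsilon)\sqrt N .
\]
For small $\xi_0$ and $\epsilon$, this forces $z\le1$. Now \eqref{eq:clip} gives $a\ge L_N(1)/(2\lambda)$ and $\|\bx\|^2\ge a^2\,\#\{i:|g_i|>1\}\ge cN$, with $c$ independent of $\xi_0$. This is a contradiction when $\xi_0$ is small enough.

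\emph{Step 3: Convergence of the parameters.} Since $\xi\ge c$, \eqref{eq:Tomega} gives $\omega/\|\bx\|=(1+O(\epsilon))/T$. In particular, $\nu$ and $z$ are positive. Let $B_N(z)=\lambda z/L_N(z)$. By \eqref{eq:clip} and the definition of $T$,
\[
b\nu=B_N(z),\qquad T\nu=B_N(z)+\frac NKP_N(z).
\]
Dividing the definition of $\nu$ by $\nu$, we obtain
\[
\frac1{B_N(z)+\frac NKP_N(z)}+\frac\rho{B_N(z)}=1+O(\epsilon).
\]
The left side is nonincreasing in $z$ on $\{L_N>0\}$, and it is within $C\epsilon$ of $\Psi$ near $z_*$. Since $\Psi'(z_*)<0$, we get $z=z_*+O(\epsilon)$ and $T\nu=1+\gamma_*+O(\epsilon)$. Moreover, \eqref{eq:Tomega} and \eqref{eq:clip} give
\[
(T\nu)^2=(1+O(\epsilon))\Big(\nu^2+\frac NKV_N(z)\Big).
\]
Hence $(\nu,T,a)=(\nu_*,\tau_*,a_*)+O(\epsilon)$. With $\bx^0=\clip_{z_*}(\bg)/\nu_*$, it follows that $\|\bx-\bx^0\|_\infty\le C\epsilon$.

\emph{Step 4: Quantization.} The function $q$ is bounded on a neighborhood of $[-a_*,a_*]$. It is Lipschitz between consecutive exceptional points of that interval, and it is differentiable at $\pm a_*$. Thus $|q(x_i)-q(x_i^0)|\le C\epsilon$ unless $x_i^0$ is within $C\epsilon$ of an exceptional point in $(-a_*,a_*)$. Such indices have $|g_i|\le z_*$. Since $\hat X$ has a bounded density on $(-a_*,a_*)$, it is $\epsilon$-likely that there are at most $C\epsilon N$ of them.

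Replacing $\bx$ by $\bx^0$ therefore changes the averages of $g_iq(x_i)$, $q(x_i)^2$, $x_iq(x_i)$, and $x_i^2$ by $O(\epsilon)$. Bernstein's inequality applies to the resulting averages. So it is $\epsilon$-likely that, for every auxiliary solution, the quantities in \eqref{eq:abaux} satisfy $\alpha=\bar\alpha+O(\epsilon)$ and $\beta=\bar\beta+O(\epsilon)$. Then $\beta^{1/2}-\bar\beta^{1/2}$ is $O(\epsilon)$ if $\bar\beta>0$, and $O(\sqrt\epsilon)$ otherwise. Equation \eqref{eq:auxchannel} and Theorem \ref{thm:comp} give the stated bounds. Almost sure convergence follows from the Borel--Cantelli lemma, applied for each small fixed $\epsilon$.

\section{Proof of Theorem \ref{thm:opt}}\label{app:opt}
In this appendix, $z=\hat z$ and $d=d(\hat z)$. Multiplying $\zeta(z)=0$ by $m_0/z$ gives
\begin{equation}\label{eq:root}
(\Gamma^{-1}-1)m_0^2+m_0z(1-d)=c_0 .
\end{equation}
We use Gaussian concentration: a $1$-Lipschitz function of $\bg$ exceeds its mean by $t\ge0$ with probability at most $e^{-t^2/2}$.

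\subsection{A Constraint on Every Auxiliary Solution}
\begin{lemma}\label{lem:rigid}
Consider the regularized problem of Section \ref{sec:proof}. Fix $n,\kappa,\bs$, and $\bh$ with $\|\bh\|\le2\sqrt K$. The following is $\epsilon$-likely over $\bg$, with constants independent of these choices and of $F$. If a proper auxiliary solution exists, then $\bu=\omega\be$ satisfies, for all $k\in[0,1]$,
\begin{equation}\label{eq:rigid}
\frac{2k}N\Big\|\frac\bu z+\frac{d\,\bg}{m_0}\Big\|_1-\frac{k^2\|\bu\|^2}{Nz^2}\le1+k^2d+C\sqrt\epsilon .
\end{equation}
\end{lemma}
\begin{proof}
We have $0\le\omega\le2\sqrt K$. By a union bound over $O(1/\epsilon)$ intervals, it suffices to treat the set $\mathcal A$ of those $\bg$ whose proper solution exists and has $\omega\in[\omega_0,\omega_0+\epsilon\sqrt N]$, for a fixed $\omega_0\in[0,2\sqrt K]$. We may assume $\PP(\mathcal A)>2e^{-N\epsilon^2/2}$, since otherwise $\mathcal A$ can be discarded.

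\emph{Step 1: Approximation by a fixed map.} We construct a firmly nonexpansive map $U$ such that
\begin{equation}\label{eq:U}
\big|\E\|U(\bg)\|-\omega_0\big|\le\epsilon\sqrt N,\qquad
\|U(\bg)-\omega_0\be\|^2\le\big|\|U(\bg)\|^2-\omega_0^2\big|\quad\text{for }\bg\in\mathcal A .
\end{equation}
If $\omega_0=0$, take $U=0$. Otherwise, Lemma \ref{lem:mono} shows that $\{(\bx/\|\br\|,\ \bg-\omega_0\be):\bg\in\mathcal A\}$ is a monotone set. Extend it to a maximal monotone operator $\mathcal M$. For $t>0$, the map $U_t=(\bI+\mathcal M(t\,\cdot))^{-1}$ is firmly nonexpansive. For $\bg\in\mathcal A$, we have
\[
U_{t(\bg)}(\bg)=\omega_0\be,\qquad t(\bg):=\frac{\|\bx\|}{\omega_0\|\br\|}.
\]
For any $\bg$ and $\bu_j=U_{t_j}(\bg)$, monotonicity of $\mathcal M$ gives $(\bu_2-\bu_1)^T(t_1\bu_1-t_2\bu_2)\ge0$. As in Crandall and Pazy \cite{CP}, we rewrite this as
\begin{equation}\label{eq:CP}
(t_1+t_2)\|\bu_1-\bu_2\|^2\le(t_2-t_1)\big(\|\bu_1\|^2-\|\bu_2\|^2\big).
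\end{equation}
Let $t_0$ be a median of $t(\bg)$ conditionally on $\mathcal A$, and put $U=U_{t_0}$. The second part of \eqref{eq:U} follows from \eqref{eq:CP}. The same inequality shows that $\|U_t(\bg)\|$ is nonincreasing in $t$. Hence each of the events $\|U(\bg)\|\ge\omega_0$ and $\|U(\bg)\|\le\omega_0$ has probability at least $\PP(\mathcal A)/2>e^{-N\epsilon^2/2}$. Gaussian concentration now gives the first part of \eqref{eq:U}.

\emph{Step 2: The inequality for $U$.} Fix all coordinates of $\bg$ except $g_i$. By firm nonexpansiveness, the $i$th coordinate of $U(\bg)$ is then nondecreasing and $1$-Lipschitz in $g_i$. Apply Lemma \ref{lem:ineq} to $k/z$ times this coordinate, with $\theta=kd/m_0$, and average over the other coordinates and over $i$. With $Y=\|U(\bg)/z+d\,\bg/m_0\|_1/N$, we get
\begin{equation}\label{eq:mean}
2k\,\E Y-\frac{k^2\,\E\|U(\bg)\|^2}{Nz^2}\le1+k^2d\qquad\text{for all }k\in[0,1].
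\end{equation}
The function $Y$ is $C/\sqrt N$-Lipschitz, and $\|U(\bg)\|$ is $1$-Lipschitz, hence of bounded variance. So, outside an event of probability $Ce^{-cN\epsilon^2}$, we have $Y\le\E Y+\epsilon$, and both $\|U(\bg)\|^2$ and $\E\|U(\bg)\|^2$ equal $\omega_0^2+O(\epsilon N)$. For such $\bg\in\mathcal A$, \eqref{eq:U} gives $\|U(\bg)-\bu\|\le C\sqrt{\epsilon N}$, while $\|\bu\|^2=\omega_0^2+O(\epsilon N)$. Substituting these estimates into \eqref{eq:mean} proves \eqref{eq:rigid}.
\end{proof}

\subsection{Proof of Part (i)}
\emph{Step 1: The auxiliary problem.} Consider the proper auxiliary solution of the regularized problem, when it exists, and any $\bq\in\{-1,1\}^N$. By Lemma \ref{lem:mono}, $\bff$ is a function of $(\bs,\bg,\bh,\kappa)$, so it is independent of $\bw$. Hence it is $\epsilon$-likely that (G1) of Appendix \ref{app:perf} holds and that this solution satisfies \eqref{eq:rigid} and $|\bff^T\bw|\le\epsilon\sqrt K$. Define
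\[
m=\frac{\bg^T\bq}N,\qquad p=\frac{\bu^T\bq}N,\qquad v=\frac{\|\bu\|^2}N .
\]
These numbers are bounded on (G1). Expanding \eqref{eq:ytilde} and using $\bh^T\bff=-\omega$, we find
\[
\frac{\|\tilde\by\|^2}K=\frac1\delta+\frac{m^2-2mp}{\delta^2}+O(\epsilon),\qquad
\frac{\bs^T\tilde\by}K=\frac m\delta\cdot\frac{\bs^T\bff}{\sqrt K}+O(\epsilon).
\]
By (G1), $(\bs^T\bff)^2+\omega^2\le(1+\epsilon)K$. Thus $(\bs^T\bff)^2/K\le1-v/\delta+C\epsilon$. Define
\[
\Delta(\by)=\Gamma^{-1}\Big(\frac{\bs^T\by}K\Big)^2-\frac{\|\by\|^2}K-\sigma^2 .
\]
Since $\Gamma\delta=m_0z$, the preceding estimates give
\begin{equation}\label{eq:Delta}
\delta^2\Delta(\tilde\by)\le(\Gamma^{-1}-1)m^2+2mp-\frac{m^2v}{m_0z}-c_0+C\epsilon .
\end{equation}
The right side is unchanged under $\bq\mapsto-\bq$, so we may assume $m\ge0$. Put $k=\min\{m/m_0,1\}$. By (G1), $m=km_0+O(\epsilon)$. The $\ell_1$ norm in \eqref{eq:rigid} is at least the inner product with $\bq$, which is at least $N(p/z+dk)$. Hence
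\[
\frac{2kp}z-\frac{k^2v}{z^2}\le1-k^2d+C\sqrt\epsilon .
\]
Insert this into \eqref{eq:Delta} and use \eqref{eq:root}:
\begin{align*}
\delta^2\Delta(\tilde\by)&\le(\Gamma^{-1}-1)m_0^2k^2+m_0z(1-k^2d)-c_0+C\sqrt\epsilon\\
&=(1-k^2)(m_0z-c_0)+C\sqrt\epsilon\ \le\ C\sqrt\epsilon .
\end{align*}
The last step uses $m_0z<\delta\le c_0$.

\emph{Step 2: Transfer to the precoder.} Fix $\eta>0$. For each $\bs$, Lusin's theorem gives a compact set $\cK$ on which $q$ is continuous and which contains $\hat\bo$ with conditional probability at least $1-\eta$. The map $q_{\cK}$ of Section \ref{sec:limit} is again one-bit. By Step 1, Proposition \ref{prop:reg}, and the Cauchy--Schwarz inequality,
\[
\PP\big(\Delta(\bH q_{\cK}(\bo_n))>C\sqrt\epsilon\big)\le CN^3e^{-cN\epsilon^2},
\]
with constants independent of $n$ and $\eta$. Let $n\to\infty$, using Lemma \ref{lem:approx}, \eqref{eq:lusin}, and Fatou's lemma, and then let $\eta\to0$. This shows that $\Delta(\bH\bx_T)\le C\sqrt\epsilon$ is $\epsilon$-likely.

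\emph{Step 3: The received power.} For fixed $\bq\in\{-1,1\}^N$, the variable $\|\bH\bq\|^2$ has the law of $(N/K)\chi_K^2$. For $0<t<1$, we have $\PP(\chi^2_K\le tK)\le(et)^{K/2}$. A union bound over the $2^N$ sign vectors gives a constant $\eta_0>0$ such that $\|\bH\bx_T\|^2\ge\eta_0K$, except with probability $e^{-N}$. Hence it is $\epsilon$-likely that
\begin{equation}\label{eq:ratio}
\frac{\|\bH\bx_T\|^2}K\ge\eta_0,\qquad \frac{\alpha_N^2}{\|\bH\bx_T\|^2/K+\sigma^2}\le\Gamma+C\sqrt\epsilon .
\end{equation}
By \eqref{eq:MSE}, the MSE equals $\|\bs\|^2/K$ minus the last ratio. Since $1-\Gamma=1/(1+\SNR_*)$, part (i) follows.

\subsection{Proof of Part (iii)}
For $\rho=0$ and $\lambda=\hat\lambda$, we have $B(z)+P(z)/\delta=1$. Thus $z_*=z$ and $\gamma_*=0$. Writing $V=V(z)$ and $M=M(z)$, we get $\tau_*^{-2}=1-V/\delta$ and $\hat X=\tau_*\clip_z(Z)$. For $q=\sgn$, formulas \eqref{eq:ab} give $\bar\alpha>0$, $\bar\beta>0$, and
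\[
\delta^2\bar\alpha^2=m_0^2\Big(1-\frac V\delta\Big),\qquad
\delta^2(\bar\alpha^2+\bar\beta+\sigma^2)=c_0+m_0^2-2m_0M=\frac{m_0(\delta-V)}z .
\]
The last equality follows from $\zeta(z)=0$ and \eqref{eq:dMV}. Therefore $\bar\alpha^2/(\bar\alpha^2+\bar\beta+\sigma^2)=\Gamma$, that is, $\bar\alpha^2/(\bar\beta+\sigma^2)=\SNR_*$. Theorem \ref{thm:inf} with $\psi(y,s)=ys$, $y^2$, and $s^2$ gives the limit of the MSE.

For the SEP, fix $\eta>0$ and put $\chi(t)=\min\{1,(-t)_+/\eta\}$. With $t=s_k((\bH\bx_T)_k+n_k)$, the error indicator of user $k$ lies between $\chi(t)$ and $\chi(t-\eta)$. The functions
\[
\psi_-(y,s)=\E\,\chi(sy+\sigma Z),\qquad \psi_+(y,s)=\E\,\chi(sy+\sigma Z-\eta)
\]
are bounded and pseudo-Lipschitz. Apply Theorem \ref{thm:inf} to both and take expectations. All limit points of the SEP then lie between the two numbers $Q\big((\bar\alpha\pm\eta)/\sqrt{\bar\beta+\sigma^2}\big)$. Letting $\eta\to0$ proves part (iii).

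\subsection{Proof of Part (ii)}
The upper bound follows from part (iii). For the lower bound, take any one-bit precoder with quadratic loss. For BPSK, $\|\bH\bx_T\|^2/K=\alpha_N^2+\beta_N$. Since $\Gamma<1$, \eqref{eq:ratio} implies
\[
\beta_N+\sigma^2\ge c,\qquad \frac{\alpha_N}{\sqrt{\beta_N+\sigma^2}}\le\sqrt{\SNR_*}+C\sqrt\epsilon .
\]
By Theorem \ref{thm:all} (i), it is therefore $\epsilon$-likely that
\[
\frac1K\sum_k\psi_-((\bH\bx_T)_k,s_k)\ge Q\Big(\frac{\alpha_N+\eta}{\sqrt{\beta_N+\sigma^2}}\Big)-C_\eta\epsilon\ge Q\big(\sqrt{\SNR_*}\big)-C(\sqrt\epsilon+\eta)-C_\eta\epsilon .
\]
In this display, only $C_\eta$ depends on $\eta$. The left side is nonnegative, and its expectation is at most the SEP. No constant depends on $R$ or $q$. Take expectations and the infimum over $R$ and $q$, and then let $N\to\infty$, $\epsilon\to0$, and $\eta\to0$ in this order. This gives the lower bound and completes the proof. \hfill$\square$

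\end{document}
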